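\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\def\bbC{\mathbb{C}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\bbP{\mathbb{P}}
\def\Gm{\mathbb{G}_{\mathrm{m}}}
\def\calO{\mathcal{O}}
\def\calL{\mathcal{L}}

\title{Hilbert's twenty-first problem for Gauss--Manin connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

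\begin{abstract}
We show that the Gauss--Manin connection of a smooth family over a punctured projective line need not be equivalent to a Fuchsian system with the same singular points.
A counterexample of rank $n$ with $k$ singular points exists precisely when $n\ge3$, $k\ge3$ and $(n,k)\neq(3,3)$.

For unipotent local monodromy, we also find the exact threshold in the cohomological degree: a Fuchsian form always exists in degrees at most two, and may fail to exist in every higher degree.
The counterexamples are built from the Legendre and Hesse families of elliptic curves.
\end{abstract}

\section{Introduction}\label{sec:intro}

Hilbert's twenty-first problem asks whether every representation of the fundamental group of a punctured Riemann sphere is the monodromy of a Fuchsian system
\begin{equation}\label{eq:Fuchs}
\frac{dy}{dz}=\left(\sum_{i}\frac{A_i}{z-s_i}\right)y
\qquad(A_i\in\mathrm{Mat}(n,\bbC))
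\end{equation}
which is singular only at the punctures.
The answer is affirmative when one local monodromy is diagonalizable (Plemelj; see \cite{AB}), when $n=2$ (Dekkers \cite{Dekkers}), and when the representation is irreducible (Bolibruch \cite{Bol92} and Kostov \cite{Kostov}).
In general it is negative.
Bolibruch \cite{Bol90} found counterexamples of rank three with four punctures, and later of rank four with three punctures (see \cite{AB,Beauville}).
These are reducible, and each of their local monodromies is a single Jordan block.
Esnault and Hertling \cite{EH} studied the same phenomenon on curves of arbitrary genus.

Many of the systems for which a Fuchsian form is actually wanted are satisfied by period integrals.
Novikov and Yakovenko \cite{NY} enlarged the Picard--Fuchs system of Abelian integrals in order to obtain such a form with controlled coefficients.
In the computation of Feynman integrals, reduction to \eqref{eq:Fuchs} is the first step of Lee's algorithm \cite{Lee,GM}, where Bolibruch's examples are recognized as a possible obstacle.
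This leads to the following geometric form of Hilbert's problem:
\emph{is the Gauss--Manin connection of a smooth family of algebraic varieties over a punctured sphere always Fuchsian?}

For projective families, the monodromy is semisimple \cite{HodgeII}, so the theorem of Bolibruch and Kostov gives an affirmative answer.
For open varieties, nontrivial extensions appear.
They are strongly restricted by mixed Hodge theory, and the classical counterexamples, which are given by matrices, do not come with a family of varieties.
To our knowledge the question has remained undecided in this case.
We stress that it concerns the whole cohomology group.
The wider class of equations ``coming from geometry'' in \cite{Andre} admits arbitrary extensions by definition, and so it does not see these restrictions.

\medskip

We answer the question in the negative.
For example, the system
\begin{equation}\label{eq:example}
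\frac{dy}{dz}=
\begin{pmatrix}
0&1-p&0&0\\
0&0&2&0\\
0&q&p&1\\
0&0&2q&2p
\end{pmatrix}y,
\qquad
p=-\frac1z-\frac1{z-1},\quad q=\frac{1}{4z(1-z)},
\end{equation}
is the Gauss--Manin system of the entire fourth cohomology of a smooth affine family over $\bbP^1\setminus\{0,1,\infty\}$, defined over $\bbQ$, and it has no Fuchsian form.
We determine all ranks and numbers of punctures for which such examples exist (Theorem~\ref{thm:rank}).
We also show that the total excess of the pole orders cannot be bounded, even in rank four (Proposition~\ref{prop:Legendre}).

In the opposite direction, we prove that the restrictions from Hodge theory do force a Fuchsian form in low degrees (Theorem~\ref{thm:low}).
For unipotent local monodromy this gives a sharp result: the answer is affirmative for $H^m$ if and only if $m\le2$ (Theorem~\ref{thm:degree}).
Without the unipotence assumption, we settle every degree except $m=2$, where we need a hypothesis on the part of highest weight.

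The obstruction that we use is Bolibruch's, in a quantitative form.
The extensions that carry it are of the kind defined by the symbols of Bloch \cite{Bloch} and the Eisenstein symbols of Beilinson \cite{Beilinson}.
The relation of such symbols to inhomogeneous Picard--Fuchs equations was developed by Doran and Kerr \cite{DK}.
Each of our symbols is singular at one cusp and, taken alone, gives a Fuchsian system.
We add one symbol for every cusp, and then construct a smooth family whose cohomology in one degree consists of the resulting extension and nothing else.

The paper is arranged as follows.
Section~\ref{sec:lattice} gives a criterion for a class of extensions to be Fuchsian.
Section~\ref{sec:low} recalls the weight filtration and proves the affirmative results.
Section~\ref{sec:realize} realizes extensions as Gauss--Manin connections.
In Section~\ref{sec:app}, we apply these tools to two families of elliptic curves and deduce the main theorems.
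Section~\ref{sec:concl} contains a summary and the remaining questions.

The following notation is used throughout.
Let $S\subset\bbP^1$ be a set of $k\ge1$ points and put $U=\bbP^1\setminus S$.
A \emph{connection} is an algebraic vector bundle on $U$ with a regular singular connection $\nabla$.
Connections correspond to local systems \cite{Deligne70}, and $\calO$ denotes the trivial one of rank one.
A \emph{family} is a smooth quasi-projective morphism $f\colon X\to U$ such that every $R^if_*\bbC$ is a local system whose stalks are the groups $H^i(X_z,\bbC)$.
Fibers are allowed to be disconnected.
The \emph{Gauss--Manin connection of degree $m$} is the connection attached to $R^mf_*\bbC$.
At $s\in S$ we choose a local coordinate $t$ and write
\[
\calO_s=\bbC[[t]],\qquad K_s=\bbC((t)),\qquad \theta=\nabla_{t\,d/dt}.
\]

\section{Fuchsian forms of extensions}\label{sec:lattice}

This section contains the part of the argument which involves no geometry.

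\subsection{Logarithmic models}

Let $V$ be a connection of rank $n$.
A \emph{model} of $V$ is a vector bundle $E$ on $\bbP^1$ extending $V$.
Giving a model amounts to choosing an $\calO_s$-lattice $E_s\subset V\otimes K_s$ for each $s\in S$.
The Poincar\'e rank $r_s(E)$ is the least $r\ge0$ with $t^r\theta E_s\subset E_s$.
The model is \emph{logarithmic} if all $r_s(E)$ vanish, and \emph{trivial} if it is a trivial vector bundle.

\begin{definition}
We put
\[
\rho(V)=\min\Bigl\{\sum_{s\in S}r_s(E)\Bigm| E\text{ is a trivial model of }V\Bigr\},
\]
and call $V$ \emph{Fuchsian} if $\rho(V)=0$.
\end{definition}

Thus $V$ is Fuchsian if and only if it is equivalent to a system \eqref{eq:Fuchs} with singular points in $S$.
Since $H^1(\bbP^1,\calO_{\bbP^1})=0$, an iterated extension of trivial bundles on $\bbP^1$ is trivial.
We shall use this fact several times.

For $s\in S$, let $V_{[s]}\subset V\otimes K_s$ be the sum of the generalized eigenspaces of $\theta$ for the eigenvalues with real part in $[0,1)$.
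By regularity, $V\otimes K_s=V_{[s]}\otimes_{\bbC}K_s$, and the functor $V\mapsto V_{[s]}$ is exact.
The lattices $V_{[s]}\otimes\calO_s$ define Deligne's model $\bar V$, and $\theta|_{V_{[s]}}$ is its residue at $s$.
We need two classical facts about lattices.

\begin{lemma}\label{lem:graded}
Let $L\subset V\otimes K_s$ be a $\theta$-stable lattice.
If $\sum_a t^av_a\in L$ with $v_a\in V_{[s]}$, then $t^av_a\in L$ for every $a$.
\end{lemma}
\begin{proof}
Take $M$ with $t^M\bar V_s\subset L\subset t^{-M}\bar V_s$.
The space $t^{-M}\bar V_s/t^M\bar V_s$ is the direct sum of the subspaces $t^aV_{[s]}$ $(-M\le a<M)$, on which $\theta$ has pairwise disjoint spectra.
Hence the projections onto the summands are polynomials in $\theta$.
\end{proof}

\begin{theorem}[G\'erard--Levelt \cite{GL}]\label{thm:GL}
For every lattice $L\subset V\otimes K_s$, the lattice $L+\theta L+\dots+\theta^{n-1}L$ is $\theta$-stable.
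\end{theorem}

The next lemma is a refinement of the theorem of Bolibruch and Kostov.
Its proof follows Bolibruch's method \cite{Bol92,AB}.

\begin{lemma}\label{lem:BK}
A semisimple connection $A$ has a trivial logarithmic model $F$ such that $F_s$ contains $\Ker(\theta|_{A_{[s]}})$ for every $s\in S$.
\end{lemma}
\begin{proof}
We may assume that $A$ is irreducible, of rank $n$.
If $A=\calO$, take $F=\bar A$.
Otherwise there is a point $s\in S$ with $\theta|_{A_{[s]}}\ne0$.
Choose a basis $v_1,\dots,v_n$ of $A_{[s]}$ in which $\theta$ is upper triangular and such that $\Ker\theta\subset\langle v_1,\dots,v_{n-1}\rangle$.
For $b\in\bbZ^n$, let $F(b)$ be the model which agrees with $\bar A$ away from $s$ and has the basis $f_i=t^{-b_i}v_i$ at $s$.
It is logarithmic if $b_1\ge\dots\ge b_n$.

Put $C=(n-1)(k-2)$.
This is nonnegative, since $n\ge2$ implies $k\ge3$.
Choose $b$ so that
\[
\deg F(b)=0,\qquad b_i\ge C,\quad b_i-b_{i+1}\ge2C\quad(1\le i<n).
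\]
Write $F(b)=\bigoplus_i\calO_{\bbP^1}(c_i)$ with $c_1\ge\dots\ge c_n$, and let $E_i$ be the sum of the first $i$ terms.
If $c_i-c_{i+1}>k-2$, then the linear map
\[
E_i\longrightarrow (F(b)/E_i)\otimes\Omega^1_{\bbP^1}(\log S)
\]
induced by $\nabla$ vanishes, contrary to irreducibility.
As $\sum_i c_i=0$, we get $|c_i|\le C$ for all $i$.

The rows of an invertible matrix can be permuted so that all leading principal minors are nonzero.
Hence there is a permutation $\sigma$ such that, for every $i$, the lattice $(E_i)_s$ is the graph of a linear map
\[
\bigoplus_{j\le i}\calO_sf_{\sigma(j)}\longrightarrow\bigoplus_{j>i}\calO_sf_{\sigma(j)}.
\]
Define $b'$ by $b'_{\sigma(j)}=b_{\sigma(j)}-c_j$ and put $F=F(b')$, so that $F_s=\bigoplus_jt^{c_j}\calO_sf_{\sigma(j)}$.
Suppose that a vector of $E_i\otimes K_s$ has its $f_{\sigma(j)}$-coordinate in $t^{c_j}\calO_s$ for all $j\le i$.
Then its remaining coordinates lie in $t^{c_i}\calO_s$, and so the vector belongs to $F_s$.
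The subbundle of $F$ determined by $E_i$ therefore has degree $\deg E_i-(c_1+\dots+c_i)=0$.
This holds for all $i$, so $F$ is trivial.
Finally, $b'_1\ge\dots\ge b'_n$ and $b'_i\ge0$ for $i<n$.
Thus $F$ is logarithmic and $v_1,\dots,v_{n-1}\in F_s$.
\end{proof}

\subsection{A criterion for extensions}

Let $H$ be a connection and let $\Phi$ be a section of $H\otimes\Omega^1_U$.
We define a connection $V(\Phi)=H\oplus\calO e$ by
\begin{equation}\label{eq:VPhi}
\nabla e=\Phi.
\end{equation}
It is an extension of $\calO$ by $H$, and in particular it is regular singular.

\begin{definition}
A \emph{cyclic pair} $(H,\calL)$ consists of a connection $H$ and a line subbundle $\calL\subset\bar H$ such that, at every $s\in S$, the residue of $\bar H$ is nilpotent and the fiber of $\calL$ is spanned by a cyclic vector of the residue.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $(H,\calL)$ be a cyclic pair with $\deg\calL>0$, and let $\Phi$ be a global section of $\calL\otimes\Omega^1_{\bbP^1}(\log S)$.
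\begin{enumerate}
\item[(1)] Suppose that the residue of $\Phi$ is nonzero at every point of $S$.
Then for every $j\ge0$ the connection $V=V(\Phi)\oplus\calO^{\oplus j}$ satisfies
\[
\rho(V)\ge\frac{\deg\calL}{n-1},\qquad n=\operatorname{rank}V.
\]
In particular, $V$ is not Fuchsian.
\item[(2)] If $H$ is semisimple and the residue of $\Phi$ vanishes at some point of $S$, then $V(\Phi)$ is Fuchsian.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\varepsilon\colon V\to\calO$ be the horizontal map which sends $e$ to $1$ and kills $H$ and $\calO^{\oplus j}$.
The residue of $\bar H\oplus\calO_{\bbP^1}e$ at $s$ is nilpotent and sends $e$ to a cyclic vector of $\bar H$.
Hence $\theta$ acts on $V(\Phi)_{[s]}$ as a single nilpotent Jordan block, with image $H_{[s]}$.
It acts by zero on the other summand of $V_{[s]}$.
Consequently,
\begin{equation}\label{eq:span}
v\in V_{[s]},\ \varepsilon(v)\ne0
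\quad\Longrightarrow\quad
\langle\theta v,\theta^2v,\dots\rangle=H_{[s]}.
\end{equation}

Let $E$ be a trivial model of $V$.
Put $r_s=r_s(E)$, and define $a_s\in\bbZ$ by $\varepsilon(E_s)=t^{a_s}\calO_s$.
The line bundle $\calO_{\bbP^1}(-\sum_s a_ss)$ is a quotient of $E$, so
\begin{equation}\label{eq:suma}
\sum_{s\in S}a_s\le0.
\end{equation}
By Theorem~\ref{thm:GL}, there is a $\theta$-stable lattice $L$ with $E_s\subset L\subset t^{-(n-1)r_s}E_s$.
Apply Lemma~\ref{lem:graded} to an element of $E_s$ with image $t^{a_s}$ under $\varepsilon$.
We obtain $v\in V_{[s]}$ with $\varepsilon(v)=1$ and $t^{a_s}v\in L$.
Since $(\theta-a_s)^i(t^{a_s}v)=t^{a_s}\theta^iv$, it follows from \eqref{eq:span} that $t^{a_s}\bar H_s\subset L$.
Therefore
\[
\calL\Bigl(-\sum_{s\in S}\bigl(a_s+(n-1)r_s\bigr)s\Bigr)\subset E.
\]
An invertible subsheaf of a trivial bundle has degree at most zero.
Together with \eqref{eq:suma}, this gives $\deg\calL\le(n-1)\sum_sr_s$.

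(2) Suppose that the residue vanishes at $s_0$.
There $\theta e\in t\bar H_{s_0}$, and $\theta$ is bijective on $t\bar H_{s_0}$.
Hence $\theta(e-h)=0$ for some $h\in t\bar H_{s_0}$.
Let $F$ be a trivial logarithmic model of $H$ (Lemma~\ref{lem:BK}).
For $s\ne s_0$, take $a_s$ so large that $t^{a_s}\theta e\in F_s$, and put $a_{s_0}=-\sum_{s\ne s_0}a_s$.
The lattices
\[
E_s=F_s\oplus\calO_st^{a_s}e\quad(s\neq s_0),\qquad
E_{s_0}=F_{s_0}\oplus\calO_{s_0}t^{a_{s_0}}(e-h)
\]
are $\theta$-stable.
The resulting model is an extension of a line bundle of degree zero by $F$, so it is trivial.
\end{proof}

\section{Gauss--Manin connections of low degree}\label{sec:low}

We now show that in low degree the weights leave no room for an obstruction of this kind.

\subsection{A review of the weight filtration}

Let $N$ be a nilpotent endomorphism of a vector space.
Its \emph{monodromy filtration centered at $c$} is defined by giving the vectors $x,Nx,\dots,N^{l-1}x$ of each Jordan chain the weights $c+l-1,c+l-3,\dots,c-l+1$, and letting $M_i$ be the span of the basis vectors of weight at most $i$.
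From this description we have
\begin{equation}\label{eq:M}
M_{c-l}\subset\im N^l\quad(l\ge1),\qquad
M_{c-1}=NM_{c+1},\qquad
M_c\subset\Ker N+\im N.
\end{equation}

\begin{theorem}[Deligne \cite{HodgeII}; Steenbrink--Zucker \cite{SZ}]\label{thm:weights}
A Gauss--Manin connection $V$ of degree $m$ has an increasing filtration $W$ by subconnections with the following properties.
\begin{enumerate}
\item[(1)] Each $\Gr^W_jV$ is semisimple, and it vanishes unless $m\le j\le2m$.
The monodromy group of $\Gr^W_{2m}V$ is finite.
\item[(2)] Let $s\in S$, and let $N$ be the nilpotent part of $\theta|_{V_{[s]}}$.
There is a unique filtration $M$ on $V_{[s]}$ which satisfies $NM_i\subset M_{i-2}$ and induces on each $\Gr^W_jV_{[s]}$ the monodromy filtration centered at $j$.
\end{enumerate}
\end{theorem}

The cited results apply over a dense open subset of $U$ where the family has a good compactification.
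This suffices, because a subconnection over that subset extends uniquely to $U$.
By uniqueness, $M$ is preserved by the semisimple part of $\theta$.
Thus both $W$ and $M$ are compatible with the decomposition of $V_{[s]}$ into generalized eigenspaces.

\subsection{Degrees at most two}

\begin{lemma}\label{lem:split}
Let $V$ be a Gauss--Manin connection of degree $m$.
For each $s\in S$, the projection $W_{m+1}V_{[s]}\to\Gr^W_{m+1}V_{[s]}$ has a section commuting with $\theta$.
\end{lemma}
\begin{proof}
We work in one generalized eigenspace.
Consider a Jordan chain of length $l$ in $\Gr^W_{m+1}$, and lift its generator to $x\in M_{m+l}\cap W_{m+1}$.
Then $N^lx\in M_{m-l}\cap W_m$.
By \eqref{eq:M}, there is $x'\in W_m$ with $N^l(x-x')=0$.
Sending the generator of each chain to the corresponding vector $x-x'$ defines the section.
\end{proof}

\begin{theorem}\label{thm:low}
Let $V$ be a Gauss--Manin connection of degree $m$.
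Then $V$ is Fuchsian in each of the following cases:
\begin{enumerate}
\item[(1)] $m\le1$;
\item[(2)] $m=2$ and $\Gr^W_4V$ has trivial monodromy;
\item[(3)] $m=2$ and all local monodromies of $V$ are unipotent.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F$ and $F'$ be the models of $W_mV$ and $\Gr^W_{m+1}V$ given by Lemma~\ref{lem:BK}.
By Lemma~\ref{lem:split}, the lattices $F_s\oplus F'_s$ define a logarithmic model $E'$ of $W_{m+1}V$.
It is an extension of $F'$ by $F$, and hence trivial.
If $m\le1$, then $W_{m+1}V=V$, which proves (1).

For (2), fix a basis of horizontal sections of $\Gr^W_4V$ and a point $s\in S$.
We work in the generalized kernel of $\theta$ on $V_{[s]}$, where $\theta=N$.
Lift a basis vector to $x\in M_4$, so that $Nx\in M_2\cap W_3$.
Apply the second formula of \eqref{eq:M} to $\Gr^W_3$.
After subtracting an element of $M_4\cap W_3$ from $x$, we have $Nx\in M_2\cap W_2$.
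Next apply the third formula to $W_2$.
After subtracting an element of $W_2$, we have $Nx\in W_2\cap\Ker N$.
By the choice of $F$, this implies $\theta x\in F_s$.

Let $E_s$ be generated by $E'_s$ and these lifts.
We obtain a logarithmic model $E$ of $V$ such that $E/E'$ is the trivial bundle spanned by the chosen basis.
Therefore $E$ is trivial.

In case (3), the local monodromies of $\Gr^W_4V$ are unipotent and of finite order, so they are trivial.
They generate the monodromy group, and (2) applies.
\end{proof}

\section{Realization of extensions by smooth families}\label{sec:realize}

Extensions of the form \eqref{eq:VPhi} occur as parts of relative cohomology groups.
In this section we convert such a part into the full cohomology group of a smooth family.

Let $m\ge2$.
We consider the following data:
\begin{itemize}
\item an affine family $Z\to U$ with fibers of dimension $m-1$, and a finite group $T$ acting on $Z$ over $U$;
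\item a smooth affine variety $Y$ with an action of a finite group $G$, and a closed $G$-invariant algebraic $m$-form $\eta$ on $Y$, such that
\begin{equation}\label{eq:Y}
H^{m-1}(Y)^G=H^{m+1}(Y)^G=0,\qquad H^m(Y)^G=\bbC[\eta]\ne0;
\end{equation}
\item a morphism $\varphi\colon Z\to Y$ which is equivariant for a homomorphism $T\to G$.
\end{itemize}
Let $H$ be the connection with fibers $H^{m-1}(Z_z)^T$.
The form $\varphi^*\eta$ has top degree on $Z$.
Writing it as $dz\wedge\alpha$ and taking the de Rham class of $\alpha$ on the fibers, we obtain a section $\Phi=[\alpha]\,dz$ of $H\otimes\Omega^1_U$.

\begin{proposition}\label{prop:realize}
For every $M\ge m+1$, there is an affine family $X\to U$ whose Gauss--Manin connection of degree $m+1$ is isomorphic to $V(\Phi)$, and whose Gauss--Manin connections of degrees $m+2,\dots,M$ have trivial monodromy.
If the data are defined over $\bbQ$, then so is $X$.
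\end{proposition}
\begin{proof}
We first simplify the data.
Replace $G$ by $G\times T$, acting on $Y$ through the first factor, and embed $T$ by the graph of $T\to G$.
Then replace $Z$ by $(G\times Z)/T$, which is a disjoint union of copies of $Z$.
This does not change $H$ or $\Phi$, so we may assume $T=G$.
Next choose an equivariant closed embedding of $Z$ into a linear representation of $G$, and multiply $Y$ by this representation.
We may now regard $Z$ as a closed $G$-stable subvariety of $Y\times U$, smooth over $U$.

The groups $H^i(Y,Z_z)$ form local systems on $U$.
Since $Z_z$ is affine, $H^i(Z_z)=0$ for $i\ge m$.
Hence $H^i(Y,Z_z)=H^i(Y)$ for $i>m$, and \eqref{eq:Y} gives an exact sequence
\[
0\longrightarrow H^{m-1}(Z_z)^G\longrightarrow H^m(Y,Z_z)^G\longrightarrow\bbC[\eta]\longrightarrow0.
\]
The form $\eta$ vanishes on $Z_z$ for reasons of dimension, so it defines a lift $e(z)$ of $[\eta]$.
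Let $\Gamma_z$ be a flat family of relative cycles, with boundaries $\gamma_z\subset Z_z$.
As $z$ moves, $\Gamma_z$ changes by the chain swept out by $\gamma_z$.
Thus
\[
\frac{d}{dz}\int_{\Gamma_z}\eta=\pm\int_{\gamma_z}\alpha,
\]
where the sign depends only on conventions.
This says that $\nabla e=\pm\Phi$.
The local system $H^m(Y,Z_z)^G$ therefore corresponds to $V(\Phi)$.

We next pass from the pair to a smooth variety.
Let $I$ be the ideal of $Z$ in $Y\times U$, and let
\[
D=\Spec\bigoplus_{i\in\bbZ}I^iu^{-i}
\qquad(I^i=\calO(Y\times U)\text{ for }i\le0)
\]
be the deformation to the normal cone \cite[Chapter~5]{Fulton}.
It is affine, and $G$ acts on it, fixing $u$.
Let $\pi\colon D\to Y\times U$ be the projection.
Away from $Z$, it is the trivial $\Gm$-bundle with coordinate $u$.
Near a point of $Z$, in local analytic coordinates over $U$, it is the product of the identity of an open subset of $Z$ with the map
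\[
\bbC\times\bbC^c\longrightarrow\bbC^c,\qquad(u,v)\longmapsto uv,
\]
where $c$ is the codimension.
In particular, $D$ is smooth over $U$.
The inverse image of a ball centered at $0$ under this map is star-shaped, and hence contractible.
It follows that $R^0\pi_*\bbC=\bbC$ and $R^1\pi_*\bbC=j_!\bbC$, where $j$ is the inclusion of the complement of $Z$, and that the higher direct images vanish.
The section $u=1$ gives an equivariant splitting $R\pi_*\bbC\cong\bbC\oplus j_!\bbC[-1]$.
The same calculation holds on each fiber over $U$, compatibly with restriction.
Thus $D\to U$ is a family, and
\begin{equation}\label{eq:D}
H^i(D_z)\cong H^i(Y)\oplus H^{i-1}(Y,Z_z)
\end{equation}
as local systems with a $G$-action.

Finally, we take invariants.
Choose an embedding $G\subset\mathrm{GL}_a(\bbQ)$, and put $B=\mathrm{GL}_{a+M}/\mathrm{GL}_M$.
This is a smooth affine variety on which $G$ acts freely through the complementary diagonal block.
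It is homotopy equivalent to a complex Stiefel manifold, and it is $2M$-connected.
Hence $X=(D\times B)/G$ is an affine family with $H^i(X_z)=H^i(D_z)^G$ for $i\le M$.
The assertions about cohomology follow from \eqref{eq:Y} and \eqref{eq:D}.
Every step can be carried out over $\bbQ$ if the data are defined there.
\end{proof}

\begin{remark}
When $Z_z$ is a hypersurface $\{P=0\}$, the variety $D_z$ is $\{uv=P\}$.
In this case \eqref{eq:D} is familiar from local mirror symmetry (see, e.g., \cite{KM}).
The factor $B$ is the usual algebraic approximation to a classifying space, as in \cite{Totaro}.
\end{remark}

\section{Applications to families of elliptic curves}\label{sec:app}

We apply Proposition~\ref{prop:realize} with $Y$ a torus.
To verify cyclicity, we use the following observation.
Suppose that a section $\omega$ generates a connection of rank two and that its differential equation has exponents $0,0$ at $s$.
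Then $\omega,\theta\omega$ is a basis of Deligne's lattice at $s$, the residue is nilpotent, and $\omega$ is a cyclic vector.
Likewise, $\omega^2$ is a cyclic vector for the symmetric square.
These properties persist under ramified pullback.

\subsection{The Legendre family}

Let $S=\{0,1,\infty\}$, and consider
\[
C_z\colon\ y^2=(x-e_1)(x-e_2)(x-e_3),\qquad(e_1,e_2,e_3)=(0,1,z).
\]
The class of $\omega=dx/y$ satisfies $\omega''=p\omega'+q\omega$, with $p$ and $q$ as in \eqref{eq:example}.
The exponents are $0,0$ at $z=0$ and $z=1$, and $\frac12,\frac12$ at $z=\infty$.
Put $H=\Sym^2H^1(C_z)$, and let $\calL\subset\bar H$ be the line subbundle containing $\omega^2$.
It is generated by $\omega^2$ on $\bbC$ and by $z\omega^2$ at $\infty$.
Thus $(H,\calL)$ is a cyclic pair with $\deg\calL=1$.

We take $m=3$ and
\[
Z_z=\bigl\{(P_1,P_2,P_3)\in(C_z\setminus C_z[2])^3\bigm|P_1+P_2+P_3=0\bigr\}.
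\]
These affine surfaces form a topologically locally trivial family.
Let $T$ be generated by the cyclic permutation, the map $-1$, and the translations by triples of $2$-torsion points with sum zero.

\begin{lemma}
The local system $H^2(Z_z)^T$ is isomorphic to $\Sym^2H^1(C_z)$, in such a way that $\omega(P_1)\wedge\omega(P_2)$ corresponds to $\omega^2$.
\end{lemma}
\begin{proof}
Let $A$ be the abelian surface $\{P_1+P_2+P_3=0\}$.
Multiplication by $2$ identifies the quotient of $Z_z$ by the translations with $A\setminus\Delta$, where $\Delta$ is the union of the three elliptic curves $\{P_a=0\}$.
These meet only at the origin.
It remains to take invariants under $T'=\bbZ/3\times\{\pm1\}$.
Since $-1$ acts on $H^1(\Delta)$ by $-1$, we have
\[
H^2_c(A\setminus\Delta)^{T'}=\Ker\bigl(H^2(A)^{T'}\to H^2(\Delta)^{T'}\bigr).
\]
By duality, $H^2(A\setminus\Delta)^{T'}$ is the quotient of $H^2(A)^{T'}$ by the class of $\Delta$.

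Write $H^1(A)=H^1(C_z)\otimes Q$, where $Q$ is the sum of the two nontrivial characters of $\bbZ/3$.
Then
\[
H^2(A)=\bigl(\Sym^2H^1(C_z)\otimes{\textstyle\bigwedge^2}Q\bigr)\oplus\bigl({\textstyle\bigwedge^2}H^1(C_z)\otimes\Sym^2Q\bigr).
\]
The invariants consist of the first summand, which contains $\omega(P_1)\wedge\omega(P_2)$, and one line in the second.
The class of $\Delta$ is nonzero and fixed by the monodromy, while the first summand is irreducible of rank three.
Hence this class spans that line.
\end{proof}

For a cyclic permutation $(i,j,l)$ of $(1,2,3)$, put
\[
\delta_i=e_j-e_l,\qquad g_i=\frac{(x-e_j)(x-e_l)}{\delta_i\,(x-e_i)}.
\]
This is an even function without zeros or poles on $C_z\setminus C_z[2]$.
Translation by $(e_j,0)$ sends $x-e_j$ to $(e_j-e_i)(e_j-e_l)/(x-e_j)$.
Substitution shows that it sends $g_i$ to $g_i^{-1}$.
The same is true of translation by $(e_l,0)$, and so translation by $(e_i,0)$ fixes $g_i$.

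Let $G_0$ be the group acting on $\Gm^3$ by cyclic permutations and by inverting an even number of coordinates.
Its invariants in cohomology are spanned by $1$ and the logarithmic volume form.
Put $Y=(\Gm^3)^3$ and $G=G_0^3\rtimes\mathfrak S_3$, and let $\eta$ be the sum of the volume forms of the three factors.
Then \eqref{eq:Y} holds, and
\[
\varphi\colon Z\longrightarrow Y,\qquad
\varphi=\bigl(g_i(P_1),g_i(P_2),g_i(P_3)\bigr)_{i=1,2,3}
\]
is equivariant for a homomorphism $T\to G_0^3$.

We calculate $\varphi^*\eta$.
Fix $i$, and put $\xi=x-e_i$, so that
\[
y^2=\xi(\xi^2+a\xi+b),\qquad a=2e_i-e_j-e_l,\qquad a^2-4b=\delta_i^2.
\]
Choose $\delta_i^{1/2}$ locally on $U$, and set $w=\delta_i^{-3/2}y(1-b/\xi^2)$.
Since $\delta_ig_i=\xi+a+b/\xi$, we have, on each fiber,
\[
w^2=g_i(g_i^2+\kappa g_i+1),\qquad
\frac{dg_i}{w}=\delta_i^{1/2}\omega,\qquad
\kappa=-\frac{2a}{\delta_i}.
\]
The map $(g_i,w)$ is an isogeny, so the images $(u_1,w_1),(u_2,w_2),(u_3,w_3)$ of $P_1,P_2,P_3$ lie on a line $w=\mu u+\nu$.
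The elementary symmetric functions of $u_1,u_2,u_3$ are then $\sigma_1=\mu^2-\kappa$, $\sigma_2=1-2\mu\nu$ and $\sigma_3=\nu^2$.
Eliminating $\mu$ and $\nu$, we obtain
\[
\Psi:=4\sigma_3(\sigma_1+\kappa)-(\s_2-1)^2=0 .
\]
As a quadratic polynomial in $u_3$, the function $\Psi$ has discriminant
\[
16\,u_1(u_1^2+\kappa u_1+1)\,u_2(u_2^2+\kappa u_2+1)=(4w_1w_2)^2.
\]
Hence $\partial\Psi/\partial u_3=\pm4w_1w_2$ on $Z$, while $\partial\Psi/\partial\kappa=4u_1u_2u_3$.
It follows that
\[
\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}\wedge\frac{du_3}{u_3}
=\pm\,d\kappa\wedge\frac{du_1}{w_1}\wedge\frac{du_2}{w_2}
=\pm\,\delta_i\frac{d\kappa}{dz}\,dz\wedge\omega(P_1)\wedge\omega(P_2).
\]
For $i=1,2,3$, the function $\delta_i\,d\kappa/dz$ equals $4/(z-1)$, $4/z$ and $4$, respectively, up to sign.
The signs are constant because $Z$ is irreducible.
Each can be reversed, without affecting equivariance, by replacing $g_i$ with $g_i^{-1}$.
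We may therefore arrange that
\begin{equation}\label{eq:PhiL}
\Phi=4\left(1+\frac1z+\frac1{z-1}\right)\omega^2\,dz.
\end{equation}
This is a section of $\calL\otimes\Omega^1_{\bbP^1}(\log S)$ with nonzero residues at $0$, $1$ and $\infty$.
The periods of the basis $e/4,\ \omega^2,\ \omega\omega',\ (\omega')^2$ of $V(\Phi)$ satisfy the system \eqref{eq:example}.

Now pull back along $z\mapsto z^{k-2}$, where $k\ge3$.
The new singular set consists of $0$, $\infty$ and the $(k-2)$-th roots of unity.
The degree of $\calL$ becomes $k-2$, and the residues of $\Phi$ remain nonzero.
Proposition~\ref{prop:realize} and Theorem~\ref{thm:criterion} give the following.

\begin{proposition}\label{prop:Legendre}
For every $k\ge3$, there is an affine family over the complement of $k$ points, defined over $\bbQ$, whose Gauss--Manin connection $V$ of degree four has rank four, has unipotent local monodromy, and satisfies
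\[
\rho(V\oplus\calO^{\oplus j})\ge\frac{k-2}{j+3}\qquad(j\ge0).
\]
For $k=3$, it is the system \eqref{eq:example}.
\end{proposition}

\begin{remark}
If any of the three terms in \eqref{eq:PhiL} is omitted, the resulting connection is Fuchsian by Theorem~\ref{thm:criterion}~(2).
\end{remark}

\subsection{The Hesse family}

To reach rank three, we use the pencil
\[
C_\lambda\colon\ x^3+y^3+w^3=3\lambda xyw.
\]
Put $\tau=e^{2\pi\sqrt{-1}/3}$.
The four singular members are triangles.
Their sides are given by $(l_{\infty,0},l_{\infty,1},l_{\infty,2})=(x,y,w)$ and by
\[
l_{\zeta,j}=\zeta x+\tau^jy+\tau^{2j}w\qquad(\zeta^3=1,\ j\in\bbZ/3).
\]
On $C_\lambda$ we have
\begin{equation}\label{eq:triangle}
l_{\zeta,0}\,l_{\zeta,1}\,l_{\zeta,2}=x^3+y^3+w^3-3\zeta xyw=3(\lambda-\zeta)xyw.
\end{equation}
For $\lambda^3\ne1$, let $C^\circ_\lambda$ be the complement of the nine base points $xyw=0$.
By \eqref{eq:triangle}, each of the four triangles defines a map from $C^\circ_\lambda$ to the torus
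\[
Y_0=\{(l_0:l_1:l_2)\in\bbP^2\mid l_0l_1l_2\ne0\}.
\]

Let $G_0\subset\mathrm{PGL}_3$ be generated by the cyclic permutation and the diagonal matrices whose entries are cube roots of unity.
Its invariants in $H^*(Y_0)$ are spanned by $1$ and $\eta_0=d\log(l_1/l_0)\wedge d\log(l_2/l_0)$.
We take $m=2$, $Y=Y_0^4$ and $G=G_0^4\rtimes\mathfrak S_4$, and let $\eta$ be the sum of the four copies of $\eta_0$.
Then \eqref{eq:Y} holds.

Let $T$ be another copy of $G_0$, acting on $(x:y:w)$.
It multiplies $\lambda$ by a character of order three.
The kernel of this character acts on $C_\lambda$ as the group of translations by $3$-torsion points, and it permutes the nine base points simply transitively.
Its invariants in $H^1(C^\circ_\lambda)$ are therefore $H^1(C_\lambda)$.
The three generators
\[
(x,y,w)\mapsto(\tau x,y,w),\qquad(x,\tau y,\tau^2w),\qquad(y,w,x)
\]
of $T$ send $l_{\zeta,j}$ to
\[
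l_{\tau\zeta,j},\qquad l_{\zeta,j+1},\qquad\zeta^{-1}\tau^{2j}\,l_{\zeta,j+h}\quad(\tau^h=\zeta^2),
\]
respectively.
Thus the map $\varphi$ to $Y$ defined by the four triangles is equivariant for a homomorphism $T\to G$.

Write the pullback of $\eta_0$ by the triangle at infinity as $d\lambda\wedge\omega$.
Then $\omega$ is a nonzero holomorphic form on each smooth $C_\lambda$.
The determinant of the forms $l_{\zeta,0},l_{\zeta,1},l_{\zeta,2}$ is $c\zeta$, where $c=3(\tau^2-\tau)\ne0$.
Using \eqref{eq:triangle}, we find
\begin{equation}\label{eq:PhiH}
\varphi^*\eta=\Bigl(1+\sum_{\zeta^3=1}\frac{c\zeta}{3(\lambda-\zeta)}\Bigr)d\lambda\wedge\omega
=\Bigl(1+\frac{c}{\lambda^3-1}\Bigr)\frac{d\lambda}{\lambda}\wedge\lambda\omega.
\end{equation}
The form $\lambda\omega$ is $T$-invariant.
As is classical, its class satisfies the Gauss equation of ${}_2F_1(\frac13,\frac23;1;\lambda^{-3})$, whose exponents at $\lambda^3=1$ and at $\lambda^3=\infty$ are $0,0$.

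Let $\psi(z)$ be a nonconstant rational function all of whose zeros have multiplicity divisible by three, and put $S=\psi^{-1}(\{1,\infty\})$.
The normalization $\widetilde U$ of the curve $\lambda^3=\psi(z)$ over $U$ is an \'etale cyclic cover of degree three, possibly disconnected.
Let $Z$ be the pullback of the curves $C^\circ_\lambda$ to $\widetilde U$, viewed as a family over $U$.
The group $T$ acts on $Z$ over $U$, and $H=H^1(Z_z)^T$ has rank two.
Let $\calL\subset\bar H$ be the line subbundle containing $\lambda\omega$.
This section generates $\calL$ at every point of $S$ and is a cyclic vector there.
On $U$ it vanishes only at the zeros of $\psi$, to one third of their multiplicity.
Thus $(H,\calL)$ is a cyclic pair with $\deg\calL=\frac13\deg\psi$.
By \eqref{eq:PhiH},
\[
\Phi=\frac13\Bigl(1+\frac{c}{\psi-1}\Bigr)\lambda\omega\,\frac{d\psi}{\psi}.
\]
This is a section of $\calL\otimes\Omega^1_{\bbP^1}(\log S)$ whose residue is nonzero at every point of $S$.

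Every cardinality $k\ge4$ of $S$ is attained, by the following choices:
\[
\begin{array}{c|ccc}
k&2d+2\ \ (d\ge1)&5&2d+3\ \ (d\ge2)\\ \hline
\psi&(1+z^d)^3&z^3/(z-1)&\bigl(1+z^{d-1}(z-1)\bigr)^3
\end{array}
\]
In the second case, $z^3-z+1$ has three distinct roots.
In the last case, the critical values of $1+z^{d-1}(z-1)$ are real, so $\tau$ and $\tau^2$ each have $d$ preimages, while $1$ has two.
We have thus proved the following.

\begin{proposition}\label{prop:Hesse}
For every $k\ge4$, there is an affine family over the complement of $k$ points whose Gauss--Manin connection $V$ of degree three has rank three, has unipotent local monodromy, and is such that $V\oplus\calO^{\oplus j}$ is not Fuchsian for any $j\ge0$.
\end{proposition}

\subsection{Solution of the problem}

The local monodromies in Propositions~\ref{prop:Legendre} and \ref{prop:Hesse} are single Jordan blocks, so none of the $k$ singular points is apparent.
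We can now state the main results.

\begin{theorem}\label{thm:rank}
Let $n,k\ge1$.
There exists a non-Fuchsian Gauss--Manin connection of rank $n$ on the complement of $k$ points of $\bbP^1$ if and only if
\[
n\ge3,\qquad k\ge3,\qquad(n,k)\neq(3,3).
\]
In these cases the family can be chosen affine, with unipotent local monodromy in the given degree.
\end{theorem}
\begin{proof}
For $k\le2$ the monodromy group is cyclic, and it is realized by an Euler system.
Every connection of rank one is Fuchsian by Lemma~\ref{lem:BK}.
Every connection of rank two is Fuchsian by \cite{Dekkers}, and so is every connection with $n=k=3$ by \cite{Bol90} (see also \cite{AB}).
This proves necessity.

For $n=3$ and $k\ge4$, apply Proposition~\ref{prop:Hesse}.
For $n\ge4$ and $k\ge3$, take the disjoint union of the family in Proposition~\ref{prop:Legendre} with $n-4$ copies of $\Gm^4\times U$.
Its Gauss--Manin connection of degree four is $V\oplus\calO^{\oplus(n-4)}$, which is not Fuchsian.
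\end{proof}

\begin{theorem}\label{thm:degree}
Let $m\ge0$.
All Gauss--Manin connections of degree $m$ with unipotent local monodromy are Fuchsian if and only if $m\le2$.
\end{theorem}
\begin{proof}
For $m\le2$, this is Theorem~\ref{thm:low}.
Let $m\ge3$, and construct the family $X$ of Proposition~\ref{prop:Hesse} with $M=m$ in Proposition~\ref{prop:realize}.
By the K\"unneth formula,
\[
H^m(X_z\times\Gm^{m-3})=H^3(X_z)\oplus\bigoplus_{i=4}^{m}H^i(X_z)\otimes H^{m-i}(\Gm^{m-3}).
\]
All terms after the first have trivial monodromy.
The Gauss--Manin connection of degree $m$ of $X\times\Gm^{m-3}$ is therefore of the form $V\oplus\calO^{\oplus j}$, and it is not Fuchsian.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Summary}

Hilbert's twenty-first problem has a negative answer for Gauss--Manin connections.
In terms of the rank and the number of singular points, the geometric problem fails in exactly the same range as the general one (Theorem~\ref{thm:rank}).
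The failure cannot be repaired by allowing a bounded total increase of the pole orders (Proposition~\ref{prop:Legendre}).
The cohomological degree, on the other hand, does give a restriction (Theorems~\ref{thm:low} and \ref{thm:degree}).

The threshold has a simple explanation.
An extension between adjacent weights splits at each puncture.
An extension of a constant connection across two weights only requires the model of the subconnection to contain its local horizontal sections, and Lemma~\ref{lem:BK} provides such a model.
Across three weights, the extension can lengthen a Jordan chain at every puncture at once, as it does for the Hesse family.

\subsection{Future work}

Three questions are not settled here.
\begin{enumerate}
\item[(i)] Is every Gauss--Manin connection of degree two Fuchsian?
By Theorem~\ref{thm:low}, a counterexample must have nontrivial finite monodromy in weight four.
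\item[(ii)] The fibers produced by Proposition~\ref{prop:realize} have large dimension.
It would be interesting to find the least dimension in which a counterexample exists.
\item[(iii)] We do not know whether a non-Fuchsian system arises from an actual family of Feynman integrals.
Our results show that a proof of the contrary would have to use more than their being periods of a smooth family.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Andre}
Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{AB}
D.~V.~Anosov and A.~A.~Bolibruch, \emph{The Riemann--Hilbert problem}, Aspects of Mathematics E22, Vieweg, 1994.

\bibitem{Beauville}
A.~Beauville, Monodromie des syst\`emes diff\'erentiels lin\'eaires \`a p\^oles simples sur la sph\`ere de Riemann (d'apr\`es A.~Bolibruch), S\'eminaire Bourbaki, Exp.~765, \emph{Ast\'erisque} 216 (1993), 103--119.

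\bibitem{Beilinson}
A.~A.~Beilinson, Higher regulators of modular curves, \emph{Contemp. Math.} 55, Part~I (1986), 1--34.

\bibitem{Bloch}
S.~Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series 11, Amer. Math. Soc., 2000.

\bibitem{Bol90}
A.~A.~Bolibruch, The Riemann--Hilbert problem, \emph{Russian Math. Surveys} 45 (1990), no.~2.

\bibitem{Bol92}
A.~A.~Bolibruch, On sufficient conditions for the positive solvability of the Riemann--Hilbert problem, \emph{Math. Notes} 51 (1992), 110--117.

\bibitem{Dekkers}
W.~Dekkers, The matrix of a connection having regular singularities on a vector bundle of rank $2$ on $\bbP^1(\bbC)$, Lecture Notes in Math. 712, Springer, 1979, 33--43.

\bibitem{Deligne70}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{HodgeII}
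P.~Deligne, Th\'eorie de Hodge, II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{DK}
C.~F.~Doran and M.~Kerr, Algebraic $K$-theory of toric hypersurfaces, \emph{Commun. Number Theory Phys.} 5 (2011), 397--600.

\bibitem{EH}
H.~Esnault and C.~Hertling, Semistable bundles on curves and reducible representations of the fundamental group, \emph{Internat. J. Math.} 12 (2001), 847--855.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GL}
R.~G\'erard and A.~H.~M.~Levelt, Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires, \emph{Ann. Inst. Fourier} 23 (1973), 157--195.

\bibitem{GM}
O.~Gituliar and V.~Magerya, Fuchsia: a tool for reducing differential equations for Feynman master integrals to epsilon form, \emph{Comput. Phys. Commun.} 219 (2017), 329--338.

\bibitem{KM}
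Y.~Konishi and S.~Minabe, Local B-model and mixed Hodge structure, \emph{Adv. Theor. Math. Phys.} 14 (2010), 1089--1145.

\bibitem{Kostov}
V.~P.~Kostov, Fuchsian linear systems on $\bbC P^1$ and the Riemann--Hilbert problem, \emph{C. R. Acad. Sci. Paris S\'er. I} 315 (1992), 143--148.

\bibitem{Lee}
R.~N.~Lee, Reducing differential equations for multiloop master integrals, \emph{J. High Energy Phys.} 04 (2015), 108.

\bibitem{NY}
D.~Novikov and S.~Yakovenko, Redundant Picard--Fuchs system for Abelian integrals, \emph{J. Differential Equations} 177 (2001), 267--306.

\bibitem{SZ}
J.~Steenbrink and S.~Zucker, Variation of mixed Hodge structure.~I, \emph{Invent. Math.} 80 (1985), 489--542.

\bibitem{Totaro}
B.~Totaro, The Chow ring of a classifying space, \emph{Proc. Sympos. Pure Math.} 67 (1999), 249--281.

\end{thebibliography}

\end{document}
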